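# The Lovász–Plummer conjecture fails in every degree above three, and the true growth rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lovász and Plummer conjectured that, for each k ≥ 3, every k-regular matching covered graph has exponentially many perfect matchings. The case k = 3 is a theorem. We disprove the conjecture for every k ≥ 4 and find the correct bound. For even n ≥ 64k³, the minimum number of perfect matchings in a simple k-regular matching covered graph on n vertices is $k^{\Theta(\sqrt{kn})}$, with absolute implied constants.

## 1. Introduction

Graphs are simple unless stated otherwise, and logarithms are natural. A connected graph is *matching covered* if every edge lies in a perfect matching. We write pm(G) for the number of perfect matchings of G.

**Conjecture** (Lovász and Plummer [7, Conjecture 8.1.8]; see [5, Conjecture 24]). For each k ≥ 3 there are c₁(k) > 1 and c₂(k) > 0 such that every k-regular matching covered graph on n vertices has at least c₂(k)c₁(k)ⁿ perfect matchings. Moreover, c₁(k) → ∞ as k → ∞.

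**Previous results.** Schrijver [11] proved the bipartite case, and Chudnovsky and Seymour [2] the planar cubic case. Esperet, Kardoš, King, Král' and Norine [5] settled k = 3 with the bound $2^{n/3656}$.

For k ≥ 4, progress has concerned *k-graphs*: k-regular graphs in which at least k edges leave every odd set of vertices. These include the (k−1)-edge-connected k-regular graphs of even order.

- Exponential bounds are due to Seymour [5, Theorem 25] under (k−1)-edge-connectivity, and to Abdi, Cornuéjols, Dadush and Dalirrooyfard [1] for k-graphs.
- Ebrahimnejad, Nagda and Oveis Gharan [3] obtained a growing base for expanders.
- A September 2026 preprint of OpenAI [9] proves the bound $(k/e^2)^{n/2}$ for all k-graphs. It notes that the matching covered hypothesis is broader and is not covered by that result.

**New results.**

**Theorem 1.** Let k ≥ 4.

(a) For every even n ≥ 64k³, some k-regular matching covered graph on n vertices has at most $k^{7\sqrt{kn}}$ perfect matchings.

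(b) For every even n ≥ 4k⁴, some (k−2)-edge-connected k-regular matching covered graph on n vertices has at most $k^{5k\sqrt n}$ perfect matchings.

**Theorem 2.** For k ≥ 4, every k-regular matching covered graph on n vertices has at least $k^{\sqrt{kn}/1500}$ perfect matchings.

Thus the conjectured exponential bound holds only for k = 3, and the connectivity hypothesis in Seymour's theorem cannot be lowered. Theorems 1(a) and 2 match, in both n and k, up to the constant in the exponent. The counterexamples are simple, so they refute the conjecture whether or not parallel edges are allowed. Theorem 2 is claimed only for simple graphs.

**Method.** Our starting point is an idea of Narayana, Mattiolo, Gohokar and Kothari [8]. To study an edge of a k-graph that lies in just one perfect matching, they delete its ends, find a bridge by Kotzig's lemma, and count edges across the two resulting odd cuts.

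In Section 3 we iterate this count without the k-graph hypothesis, and show that small odd cuts create perfect matchings. Section 4 shows that if there are few relevant small cuts, then some random perfect matching uses every edge with substantial probability. Section 5 turns this into a count, adapting the second-derivative method of [9] to a new test function. The construction in Section 2 balances these two sources of matchings.

### Notation and standard facts

The *cut* ∂S is the set of edges with exactly one end in S. Its *shores* are S and V∖S. It is *odd* if both shores have odd size, and *trivial* if a shore is a single vertex. Two cuts *cross* if all four intersections of their shores are nonempty. A family with no crossing pair is *cross-free*.

Let P(G) be the convex hull of the incidence vectors of the perfect matchings, and write $x(C)=\sum_{e\in C}x_e$.

- **(F1)** (Edmonds [4].) For a multigraph G of even order, x ∈ P(G) if and only if x ≥ 0, x(C) = 1 for all trivial cuts, and x(C) ≥ 1 for all odd cuts.
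- **(F2)** (Kotzig; see [7].) If a nonempty graph has a unique perfect matching, that matching contains a bridge.
- **(F3)** (Mader [6].) A connected vertex-transitive g-regular graph is g-edge-connected.
- **(F4)** (Uncrossing; see [13, Lemma 2.2].) Let G be a multigraph and let x ∈ P(G) be positive on every edge. The incidence vectors of the odd cuts with x(∂S) = 1 are spanned by those coming from a laminar family of such sets S.
- **(F5)** (See [12, §13.4].) A cross-free family of cuts in a connected graph is represented by a tree. Its nodes carry disjoint, possibly empty, *bags* covering V. Its edges correspond bijectively to the cuts, the shores being the unions of the bags on either side.

## 2. The counterexamples

**Proposition 3.** Let k ≥ 4, and let g ∈ {2, 3, k−2} satisfy g ≡ k (mod 2). Let m ≥ k and Q = (k−g)m + g. Suppose that Q ≥ 4k(k−1) and that n ≥ 6km is even. Then there is a g-edge-connected k-regular matching covered graph G on n vertices with
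$$\log_k \mathrm{pm}(G)\le 4km+(k-1)n/Q .$$

The graph has two small ends and a long core. Each end sends Q edges to the core, but a perfect matching can use only one of them.

### Construction

**The gadget Γ.** For even k, delete a matching of g/2 edges from $K_{k+1}$. For odd k, delete from $K_{k+2}$ the edges of a path with g internal vertices, and a perfect matching of the other k−g vertices. In both cases Γ has odd order. It has g vertices of degree k−1, called *terminals*, and all its other vertices have degree k.

**The ends.** Let Z⁺ have vertices $a_1,\dots,a_m,y_1,\dots,y_m$, with $y_i$ adjacent to $a_i,\dots,a_{i+g-1}$ (indices mod m). Put $Z=Z^+-y_m$ and $A=\{a_1,\dots,a_m\}$. Call the g neighbours of $y_m$ *special*.

The *left end* is obtained from Z by replacing each $y_i$ with a copy of Γ, attaching its g edges to distinct terminals. To reach degree k, special vertices need k−g+1 further edges, and the other vertices of A need k−g. The total is Q.

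The *right end* is a second copy, with A′ in place of A. Each end has ℓ ≤ m(k+3) ≤ 7km/4 vertices.

**The core.** Put N = n/2 − ℓ, so that N ≥ km ≥ Q. Choose a set J of k−1 distinct integers with sum Q, by taking k−1 consecutive integers and adding 1 to the largest few. Then w = min J satisfies
$$w\ \ge\ \frac{Q}{k-1}-k\ \ge\ \frac{3Q}{4(k-1)}\ \ge\ 3k. \tag{1}$$
The core has vertices $p_i,q_i$ for 1 ≤ i ≤ N. Its edges are the *rungs* $p_iq_i$ and the edges $q_ip_{i+j}$ with j ∈ J and i+j ≤ N.

**Joining the parts.** The vertex $p_i$ lacks one edge for each j ∈ J with j ≥ i. Concatenate the lists $p_1,\dots,p_j$ over j ∈ J. The resulting list has length Q, and any w consecutive entries are distinct.

Join the vertices of A to consecutive blocks of this list of the required lengths, treating the special vertices first. No parallel edges arise. Since g(k−g+1) ≤ 3k ≤ w, the special vertices receive disjoint subsets of $\{p_1,\dots,p_w\}$.

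Attach A′ symmetrically, using the reflection $p_i\leftrightarrow q_{N+1-i}$. This gives a simple k-regular graph G on n vertices.

### Every edge lies in a perfect matching

The complement of a disjoint union of paths on 2b ≥ 4 vertices has a perfect matching: order the vertices along the paths and match positions i and i+b. Hence Γ−t has a perfect matching for each terminal t.

For each edge uv of Γ there is a terminal t ∉ {u,v}, since the two terminals are nonadjacent when g = 2. Then Γ−{t,u,v} has a perfect matching. For k ≥ 5 this follows from the same observation, and for k = 4 the two remaining vertices are adjacent.

For every r, the graph $Z-a_r$ has a perfect matching: use $y_ia_i$ for i < r and $y_ia_{i+1}$ for i ≥ r. Also, every edge of Z lies in one of the matchings $\{y_ia_{i+d}:i<m\}$, where 0 ≤ d < g. Each of these misses just one vertex, which lies in A. It follows that:

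(∗) For every a ∈ A, the left end minus a has a perfect matching. Every edge of the left end lies in such a matching for some a.

A *route* is a path $a\,p_{i_1}q_{i_1}\cdots p_{i_t}q_{i_t}\,a'$ with a ∈ A, a′ ∈ A′ and $i_1<\dots<i_t$. Take the non-rung edges of a route together with all rungs off the route. By (∗), these extend to a perfect matching of G.

Every non-rung edge meeting the core lies on a route, because we can keep extending it in both directions until we reach A and A′. In particular, every vertex of A ∪ A′ lies on a route. With (∗), this covers every edge other than the rungs.

Finally, for each i ≤ w there is a *straight* route with indices i, i+w, i+2w, …. These routes are disjoint within the core, so every rung is off some route.

### Counting

Let M be a perfect matching. Each of the m−1 left gadgets has odd order, so M joins it to A. Hence M has at most one edge from A to the core.

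Call i *active* if $p_iq_i\notin M$. If i is active, then $p_i$ is matched either into A or to $q_{i-j}$, where j ∈ J and i−j is active. Tracing backwards from any active index therefore leads to the single edge from A. So the active indices form one increasing sequence with gaps in J, and there are at most N/w + 1 of them.

Thus M is determined by its edges at the 2ℓ vertices of the ends, followed by its edges at the successive active vertices $q_i$. By (1),
$$\log_k\mathrm{pm}(G)\le 2\ell+N/w+1\le 4km+(k-1)n/Q .$$

### Edge-connectivity

A set of b ≤ |Γ|/2 ≤ k−1 vertices of Γ, with b ≥ 1, sends at least b(k−b) ≥ k−1 edges to the rest of Γ. So a cut with fewer than g edges splits no gadget, and we may contract the gadgets back to the vertices $y_i$. Suppose that |∂X| < g for a nonempty proper vertex subset X of the contracted graph.

By (F3), Z⁺ is g-edge-connected. Every partition of Z into two nonempty parts is therefore crossed by at least g/2 edges: add $y_m$ to a part containing at least half its neighbours. So X does not split both ends. By symmetry and complementation, assume that X misses the right end.

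Suppose that X meets the left end in a nonempty set X₀. At least g edges of Z⁺ leave X₀. Each either belongs to ∂X or joins $y_m$ to a special vertex in X₀. The special vertices start edge-disjoint straight routes, and each such route starting in X₀ contains a further edge of ∂X. This gives |∂X| ≥ g, a contradiction.

So X lies in the core. For j ∈ J ∪ {0}, consider the edges $q_ip_{i+j}$ together with the edges to A ∪ A′ that replace the missing ones for this j. These k edge classes are disjoint, and each covers every core vertex once. The class of j can avoid ∂X only if
$$\{i:p_i\in X\}=\{i:q_i\in X\}+j.$$
This holds for at most one j, so |∂X| ≥ k−1, again a contradiction. Proposition 3 follows. ∎

**Proof of Theorem 1.** For (a), take g ∈ {2,3} of the same parity as k, and $m=\lceil\sqrt{n/k}\rceil\ge 8k$. Then Q ≥ (k−1)m/2 ≥ 4k(k−1) and n ≥ 6km. The exponent is at most $4km+2n/m\le7\sqrt{kn}$.

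For (b), take g = k−2 and $m=\lceil\sqrt n\rceil\ge2k^2$. Then Q ≥ 2m ≥ 4k² and n ≥ 6km. The exponent is at most $4km+kn/(2m)\le5k\sqrt n$. ∎

## 3. Small odd cuts create perfect matchings

Call an odd cut of a k-regular graph *thin* if it has fewer than k edges. Since |∂S| ≡ k|S| (mod 2), a thin cut has at most k−2 edges.

**Proposition 4.** Let G be connected and k-regular, with k ≥ 4, and let M be a perfect matching. Suppose that there is a cross-free family of s thin cuts, each containing exactly one edge of M. Then
$$\log\mathrm{pm}(G)\ge sk\log k/6000.$$

For a graph H of maximum degree at most k, put D(H) = k|V(H)| − 2|E(H)|. Note that D(G[U]) = |∂U|. The following lemma is the iterated form of the count in [8].

**Lemma 5.** Let H have maximum degree at most k, have 2j > 0 vertices, and have a unique perfect matching.

(a) D(H) ≥ 2i(k−i) for every 1 ≤ i ≤ j.

(b) If H has no vertex of degree one, then D(H) ≥ 6k−14.

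*Proof.* By (F2), there are a matching edge u₁u₂ and a partition U₁, U₂ of the other vertices such that u₁u₂ is the only edge between U₁+u₁ and U₂+u₂. Both H[U₁] and H[U₂] have unique perfect matchings. Recurse on those that are nonempty. This produces a rooted binary tree with one node for each of the j matching edges.

A non-root node t arises from some set $U_b$. Let $e_t$ count the edges from the corresponding vertex $u_b$ to $U_b$. Then $e_t\le k-1$, and $e_t$ is at most twice the number of nodes in the subtree at t. Every non-matching edge is counted exactly once, so
$$D(H)=2(k-1)+2\sum_{t\ne\text{root}}(k-1-e_t),$$
and every summand is nonnegative.

In post-order, the l-th node has a subtree with at most l nodes. Keeping only the first i−1 nodes gives
$$D(H)\ge 2(k-1)+2\sum_{l=1}^{i-1}(k-1-2l)=2i(k-i).$$

In case (b), both U₁ and U₂ are nonempty at the root. There are then two non-root leaves, so D(H) ≥ 2(k−1) + 4(k−3). ∎

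**Lemma 6.** Let k ≥ 100. Suppose that H has maximum degree at most k, at least k−2 vertices, a perfect matching, and D(H) ≤ 4k. Then log pm(H) ≥ k log k/40.

*Proof.* While the graph has more than one perfect matching, choose an edge lying in a proportion ρ ∈ (0,1) of them.

- If ρ ≤ 1/√k, delete both its ends. This multiplies pm by ρ and increases D by at most 2k.
- Otherwise delete the edge. This multiplies pm by $1-\rho\le e^{-1/\sqrt k}$ and increases D by 2.

After f steps of the first kind and f′ of the second, we reach a graph with a unique perfect matching. Hence
$$\log\mathrm{pm}(H)\ge \tfrac12f\log k+f'/\sqrt k .$$
If f ≥ k/20, we are done. Otherwise the final graph has at least 0.9k − 2 ≥ 2⌈k/4⌉ vertices. Lemma 5(a) with i = ⌈k/4⌉ gives
$$3k^2/8\le 4k+k^2/10+2f'.$$
So f′ ≥ k²/10, and $f'/\sqrt k\ge k\log k/10$. ∎

**Proof of Proposition 4.** Assume s ≥ 1. For W ⊆ V, let W° be the set of vertices that M matches within W. Removing a vertex that is matched outside W increases the boundary by at most k−2, so
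$$|\partial W^\circ|\le|\partial W|+(k-2)|M\cap\partial W|. \tag{2}$$
Simplicity gives
$$|\partial W|\ge |W|(k+1-|W|). \tag{3}$$
For disjoint sets W, we can change M independently on the sets W°. So pm(G) is at least the product of the numbers pm(G[W°]). Call W *flexible* if pm(G[W°]) ≥ 2.

As in [2, 5], we look for such sets along the tree T that represents the cuts by (F5).

*Claim 1. The bag W of a leaf of T is flexible.* It is a shore of a thin cut, so |W| > 1 and W° ≠ ∅. By (2), |∂W°| ≤ 2k−4. Apply Lemma 5(a) with i = 1.

*Claim 2. The union W of the bags of four consecutive degree-two nodes is flexible.* These bags are $W_i=S_i\setminus S_{i-1}$ for 1 ≤ i ≤ 4, where $S_0\subsetneq\dots\subsetneq S_4$ are shores of cuts in the family. Each $|W_i|$ is even and positive. Suppose that W is not flexible. Then no $W_i$ is flexible.

Suppose that some edge lies in both $\partial S_{i-1}$ and $\partial S_i$. Then $|\partial W_i|\le2k-6$, so $|W_i|\ge6$ by (3). Hence $|W_i^\circ|\ge4$, while $|\partial W_i^\circ|\le4k-10$ by (2). This contradicts Lemma 5(a), which gives at least 4k−8.

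So every edge has its ends in equal or consecutive members of the sequence $S_0,W_1,\dots,W_4,V\setminus S_4$. In particular W∖W° = {p,q}, with p ∈ W₁ and q ∈ W₄.

A vertex of W° in W₁ ∪ W₂ sends at most k−2 edges out of W°: at most one to p, and at most k−3 in ∂S₀∖M. The same holds symmetrically in W₃ ∪ W₄. So G[W°] has minimum degree at least two. Lemma 5(b) and (2) now give
$$6k-14\le|\partial W^\circ|\le4k-8,$$
which is false for k ≥ 4. This proves Claim 2.

Let T have λ leaves. It has fewer than λ nodes of degree at least three, and its degree-two nodes form at most 2λ maximal paths. Divide these paths into γ groups of four consecutive nodes, leaving at most 6λ nodes over. Then s ≤ 8λ + 4γ, and the claims give
$$\mathrm{pm}(G)\ge2^{\lambda+\gamma}\ge2^{s/8}.$$
This proves the proposition for k < 100.

Let k ≥ 100. More than s/2 nodes of T have degree at most two. The bag W of each has |W| ≥ 2 and |∂W| ≤ 2k−4, so |W| ≥ k by (3). Hence |W°| ≥ k−2, and |∂W°| ≤ 4k by (2). Lemma 6 gives log pm(G) ≥ sk log k/80. ∎

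## 4. Spreading a random perfect matching over all edges

**Proposition 7.** Let G be k-regular and matching covered, with k ≥ 4. For some s ≥ 0 there exist:

- a point x ∈ P(G) with $x_e\ge\dfrac1{k(1+3s)}$ for every edge e;
- a cross-free family of s thin cuts, and a perfect matching meeting each of them exactly once.

*Proof.* Consider the linear program that minimizes d subject to $X_e\ge1$ for all edges, X(C) = d for trivial cuts, and X(C) ≥ d for the other odd cuts. The sum of all perfect matchings gives a feasible solution. Fix an optimum (X,d). By (F1), x = X/d lies in P(G), and $x_e\ge1/d$.

The dual has a variable $\alpha_C$ for each odd cut. It maximizes $\sum_e c_e$ subject to
$$\sum_C\alpha_C=1,\qquad c_e:=\sum_{C\ni e}\alpha_C\ge0,\qquad \alpha_C\le0\ \text{ for nontrivial }C .$$
For an optimal α, let 𝒞 be the set of nontrivial cuts with $\alpha_C<0$. Complementary slackness gives x(C) = 1 for C ∈ 𝒞. Strong duality gives
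$$d=\sum_C\alpha_C|C|=k+\sum_{C\in\mathcal C}|\alpha_C|\,(k-|C|). \tag{4}$$
We will choose α so that 𝒞 is cross-free and $|\alpha_C|\le3$ on 𝒞.

*Step 1: uncrossing.* Start with a rational optimum whose entries are multiples of some ε > 0. If two cuts of 𝒞 cross, choose shores S and S′ with |S∩S′| odd. Add ε to α at ∂S and ∂S′, and subtract ε at ∂(S∩S′) and ∂(S∪S′).

No $c_e$ decreases, so α remains optimal. The nonnegative quantity $\sum_{\partial S\in\mathcal C}|\alpha_{\partial S}|\,|S|\,|V\setminus S|$ drops by at least 2ε, so the process terminates.

Among optimal solutions with 𝒞 cross-free, choose one with |𝒞| minimum. If 𝒞 is empty, then d = k and we are done with s = 0. Assume otherwise.

Let ℒ consist of 𝒞 and all trivial cuts. Writing x as a convex combination of perfect matchings shows that each edge e lies in a perfect matching $M_e$ meeting every cut of ℒ exactly once.

Represent ℒ by a tree. Its leaves are the vertices of G, and its other nodes have empty bags and degree at least three. The branches at an internal node partition V into odd sets $S_1,\dots,S_r$ with $\partial S_i\in\mathcal L$. At least one $\partial S_i$ is nontrivial, since 𝒞 ≠ ∅.

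Contract each $S_i$ to a vertex, and call the resulting loopless multigraph R. It is connected, and x gives its edges positive weights that sum to 1 at every vertex.

*Step 2: R is not bipartite.* Otherwise the weights show that its two colour classes have equal size. Choose a class containing a nontrivial $S_i$. Increase $\alpha_{\partial S_i}$ at unit rate on that class, and decrease it at unit rate on the other. This preserves $\sum\alpha_C$ and every $c_e$. Stop when the coefficient of a nontrivial cut first reaches zero. The result contradicts the minimality of |𝒞|.

It follows that every nonempty independent set I of R has more than |I| neighbours. Indeed, the weights give at least |I| neighbours. With equality, I and its neighbours would form a bipartite component.

*Step 3: bounding the coefficients.* For a shore S of a cut in ℒ, let β(S) be the sum of $\alpha_C$ over the cuts C ∈ ℒ that have a shore contained in S. Each cut of ℒ has exactly one shore that is contained in one of the parts $S_i$. Hence
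$$\sum_i\beta(S_i)=1.$$

Suppose that an edge e joins $S_i$ to $S_j$. The edges of $M_e$ inside $S_i\cup S_j$ form a perfect matching M′ of that set. It meets each cut of ℒ with a shore inside $S_i$ or $S_j$ exactly once, and it avoids the other cuts of ℒ. Therefore
$$\beta(S_i)+\beta(S_j)=c(M')\ge0.$$

For t > 0, the set $I_t=\{i:\beta(S_i)<-t\}$ is thus independent in R, and its neighbours lie in $K_t=\{i:\beta(S_i)>t\}$. By Step 2, $|K_t|-|I_t|\ge1$ unless both sets are empty. So
$$1=\sum_i\beta(S_i)=\int_0^\infty(|K_t|-|I_t|)\,dt\ \ge\ \max_i|\beta(S_i)| .$$

Now let C = ∂S ∈ 𝒞. Both ends of its tree edge are internal nodes, so both β(S) and β(V∖S) are at least −1. Their sum counts C twice and every other cut of ℒ once, so it equals $1+\alpha_C$. Hence $\alpha_C\ge-3$.

Let s be the number of thin cuts in 𝒞. Then (4) gives d ≤ k(1+3s), and any $M_e$ serves as the required matching. ∎

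## 5. From edge probabilities to counting

**Proposition 8.** Let G be k-regular on n vertices, with k ≥ 4. If some x ∈ P(G) has $x_e\ge\delta$ for every e, then
$$\log\mathrm{pm}(G)\ge\delta nk\log k/90 .$$

We need this for δ far below 1/k, where the entropy bound of [9] can be negative. We use the method of [9] with a different test function. First we give a local form of the face-dimension bounds in [1, 9]. Write t⁺ = max(t,0).

**Lemma 9.** Let G be a loopless multigraph, and let F be the smallest face of P(G) containing x. Let $d_v$ count the edges at v on which x is positive. Then
$$\dim F\ge\tfrac12\sum_v(d_v-3)^+.$$

*Proof.* Delete the edges with $x_e=0$, and use induction on the number of vertices.

Suppose that $d_v\le2$ and v has only one neighbour. Then these two vertices form a component that contributes nothing to the sum. Delete it and apply induction.

Suppose that $d_v=2$ and v has distinct neighbours a and b. Then $d_a,d_b\ge2$. The constraint x(∂{a,v,b}) ≥ 1 shows that a and b are nonadjacent. Contract {a,v,b} to one vertex. Dropping the edge at v gives a bijection on perfect matchings and an affine isomorphism of the polytopes. The new vertex has degree $d_a+d_b-2$, and
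$$(d_a+d_b-5)^+\ge(d_a-3)^++(d_b-3)^+.$$
So induction applies.

Finally, suppose that all $d_v\ge3$. A laminar family of odd sets has at most 3|V|/2 members: after adding all singletons, each larger member has at least three children. By (F1) and (F4),
$$\dim F\ge|E|-\tfrac32|V|=\tfrac12\sum_v(d_v-3).\qquad ∎$$

**Proof of Proposition 8.**

*Maximum entropy.* For x ∈ P(G), let ℋ(x) be the largest entropy of a distribution on perfect matchings with mean x. Then ℋ(x) ≤ log pm(G). We use two standard facts.

First, ℋ is finite and concave on a polytope, hence lower semicontinuous [10, Theorem 10.2].

Second, ℋ is smooth on the relative interior of each face F. Its Hessian on the direction space of F is $-\Sigma^{-1}$, where Σ is the covariance operator of the maximizing distribution. This operator is positive definite on that space. (This is Legendre duality for the exponential family on the vertices of F; see [14, Chapter 3].)

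*The test function.* Let h(t) = −t log t − (1−t) log(1−t). For nonnegative t₁, …, t₄ with sum 1, define
$$\psi(t_1,\dots,t_4)=\sum_{i=1}^4h(t_i)-\sum_{j=2}^4h(t_1+t_j).$$
Write $t_I=\sum_{i\in I}t_i$. The fourth derivative of u log u is 2/u³, so
$$\psi=\sum_{I\subseteq\{1,2,3,4\}}(-1)^{|I|}t_I\log t_I=\int_0^{t_1}\!\!\cdots\!\int_0^{t_4}\frac{2\,du_4\cdots du_1}{(u_1+\dots+u_4)^3}.$$
Restricting the integral to the cube of side $\tau=\min_i t_i$ gives
$$\psi\ge(20\log2-12\log3)\,\tau\ge\tfrac23\tau. \tag{5}$$

Choose r ≥ 1 with $4\cdot3^{r-1}\le k<4\cdot3^r$. At each vertex v, place $3^r$ of its edges on the leaves of a complete ternary tree of depth r. Each internal node partitions ∂v into four sets: the leaf sets B₁, B₂, B₃ of its children, and the remainder B₄. Define the continuous function
$$\Phi(x)=\frac12\sum_v\ \sum_{\text{internal nodes}}\psi\big(x(B_1),\dots,x(B_4)\big).$$

*Claim: ℋ ≥ Φ on P(G).* Fix 0 < η < 1, and let z minimize ℋ − ηΦ on P(G). Let F be the face containing z in its relative interior. We take Σ, the degrees $d_v$ and all derivatives at z, with derivatives along F.

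Let B ⊆ ∂v. If z(B) ∈ {0,1}, then h(x(B)) vanishes on F. Otherwise it is smooth near z. In that case |M∩B| is a Bernoulli variable with mean z(B) for the random matching M, so
$$-\operatorname{tr}\big(\Sigma\,\nabla^2h(x(B))\big)=-h''(z(B))\,z(B)(1-z(B))=1.$$

Suppose that exactly b of the four sets at a node have positive z-weight. For b = 1, 2, 3, 4, the value of $-\operatorname{tr}(\Sigma\nabla^2\psi)$ is then 0, 2−2, 3−3 and 4−3 respectively. So only nodes with b = 4 contribute, and each contributes 1.

There are no such nodes at v if $d_v\le3$. In general, each such node has a positive leaf below each of its three children, so there are at most $\lfloor(d_v-1)/2\rfloor$ of them. For $d_v\ge4$ this is at most $d_v-3$. Lemma 9 therefore gives
$$-\operatorname{tr}(\Sigma\nabla^2\Phi)\le\dim F.$$

Since z is a minimizer, $-\Sigma^{-1}-\eta\nabla^2\Phi$ is positive semidefinite. Multiplying by Σ and taking the trace yields
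$$\dim F\le-\eta\operatorname{tr}(\Sigma\nabla^2\Phi)\le\eta\dim F.$$
So dim F = 0. Thus z is a perfect matching, and ℋ(z) = Φ(z) = 0. Hence ℋ ≥ ηΦ everywhere, and letting η → 1 proves the claim.

*Evaluation.* Let $x_e\ge\delta$ for all e. For 1 ≤ j ≤ r, each ternary tree has $3^{r-j}$ nodes at height j. At each of these, all four sets have at least $3^{j-1}$ edges. By (5),
$$\log\mathrm{pm}(G)\ge\Phi(x)\ge\frac n2\cdot\frac23\,\delta\,r\,3^{r-1}.$$
Finally, $3^{r-1}>k/12$, r > log k/log 12, and 36 log 12 < 90. ∎

## 6. Proof of Theorem 2

Take s from Proposition 7. Propositions 4 and 8 give
$$\log\mathrm{pm}(G)\ge\frac{sk\log k}{6000}\qquad\text{and}\qquad\log\mathrm{pm}(G)\ge\frac{n\log k}{90(1+3s)} .$$
If s = 0, the second bound suffices, because n > k. If s ≥ 1, then 1+3s ≤ 4s, and multiplying the two bounds gives
$$\big(\log\mathrm{pm}(G)\big)^2\ \ge\ \frac{kn(\log k)^2}{6000\cdot360}\ \ge\ \left(\frac{\sqrt{kn}\,\log k}{1500}\right)^2.\qquad ∎$$
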